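\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lem}{Lemma}
\newtheorem{Th}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\title{Positive Exact Currents on Kato Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Keywords: Kato manifold, global spherical shell, closed positive current, holomorphic foliation, superattracting germ.\\
AMS Classification (2020): 32J18, 32U40, 32H50}

\begin{abstract}
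Toma determined the cone of positive exact $(1,1)$-currents on Kato surfaces and deduced that these currents are always foliated. We determine this cone for Kato manifolds of every dimension. It is either a half-line or the cone of positive measures on a circle. In the second case all plurisubharmonic functions on the universal cover are convex functions of a single one. We decide exactly when the currents are foliated in codimension one, and we exhibit a threefold on which they are not foliated at all.
\end{abstract}

\maketitle

\section{Introduction}

Harvey and Lawson \cite{HL83} used the cone of positive $d$-exact $(1,1)$-currents to measure how far a compact complex surface is from being K\"ahler, and they described it for elliptic, Hopf and Inoue surfaces. Toma \cite{To08} described it for Kato surfaces. He concluded that on each known non-K\"ahler surface every such current is foliated for some holomorphic foliation. In \cite{CT20} this description is related to the Green functions of \cite{DO99} and \cite{Br14}. A proof of the global spherical shell conjecture, according to which the list of known surfaces is complete, has recently been announced in \cite{Op26}; see also \cite{Li26}. We shall not use it.

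Kato's construction \cite{Ka78} works in every dimension $n\ge2$. It produces a compact manifold $X$, whose fundamental group is infinite cyclic with generator $g$, together with a contracting germ $f:(\C^n,0)\to(\C^n,0)$. Istrati, Otiman, Pontecorvo and Ruggiero \cite{IOPR} proved that $X$ has no strongly Gauduchon metric. By \cite{Po13} this means that $X$ carries a non-zero positive exact current of bidegree $(1,1)$. We know of no description of these currents for $n\ge3$. The arguments for surfaces go through the normal forms of $f$ one by one, whereas in higher dimension there is only a partial classification, which concerns rigid germs \cite{Ru13}.

We compute the cone in all dimensions, with no assumption on the modification defining $X$.

\begin{Th}\label{cone}
Let $X$ be a Kato manifold with germ $f$ and universal cover $\tilde X$.

(a) If $\trace df(0)\ne0$, the positive exact $(1,1)$-currents on $X$ form a half-line, generated by the current of integration on a divisor.

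(b) If $\trace df(0)=0$, there are $\lambda>1$ and a negative plurisubharmonic function $G$ on $\tilde X$ with $G\circ g=\lambda G$, such that every plurisubharmonic function on $\tilde X$ is a convex non-decreasing function of $G$. The cone of positive exact $(1,1)$-currents on $X$ is linearly isomorphic to the cone of finite positive measures on a circle.
\end{Th}

In (b) the plurisubharmonic functions are not required to satisfy any automorphy or growth condition. The theorem allows us to settle how far Toma's foliation theorem extends. We say that $f$ is {\em of finite type} if the increasing sequence of hypersurface germs $f^{-m}(0)$ is stationary. This is always the case for $n=2$.

\begin{Th}\label{foliated}
(a) If the germ of a Kato manifold $X$ is of finite type, all positive exact $(1,1)$-currents on $X$ are foliated for one and the same holomorphic foliation of codimension one. Otherwise no non-zero such current is foliated for a foliation of codimension one.

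(b) There is a Kato threefold on which no non-zero positive exact $(1,1)$-current is foliated for any holomorphic foliation.
\end{Th}

Thus neither part of \cite[Theorem 1]{To08} holds for all Kato threefolds. We do not attempt to describe the closed positive currents which are not exact.

The reduction to the germ $f$ follows \cite{To08}. In place of normal forms we apply Doeblin's argument for Markov chains to the action of $f$ on germs of divisors. This yields analogues of the eigenvaluation and of the invariant plurisubharmonic function found in dimension two by Favre and Jonsson \cite{FJ07}; compare also \cite{GR14}. We then pass from divisors to arbitrary plurisubharmonic functions by combining Demailly's approximation method \cite{De92} with an estimate of generalised Wronskians.

Definitions are given in Sections \ref{sectCurrents} and \ref{sectKato}.

\section{Exact and foliated currents}\label{sectCurrents}

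All manifolds are connected and of dimension $n\ge2$, and plurisubharmonic functions are not identically $-\infty$. For compact $X$ we write $P_{bdy}(X)$ for the cone of positive $d$-exact currents of bidegree $(1,1)$.

We use freely the basic facts of pluripotential theory, including Siu's decomposition; see \cite{D}. Plurisubharmonic functions, meromorphic functions and closed positive $(1,1)$-currents \cite{Ha74} extend across isolated points. Hartogs' lemma will be applied in the following form: if plurisubharmonic functions $v_m$ converge in $L^1_{loc}$ to a plurisubharmonic function $v$, then $\limsup\max_Kv_m\le\max_Kv$ for every compact set $K$.

We also need the Ohsawa--Takegoshi theorem \cite{OT87} for a point. If $\varphi$ is plurisubharmonic on a ball of radius at most one in $\C^n$ and $\varphi(y)>-\infty$, there is a holomorphic function $F$ on this ball with
\begin{equation}\label{OT}
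|F(y)|=e^{\varphi(y)},\qquad \int|F|^2e^{-2\varphi}\le C_n ,
\end{equation}
where $C_n$ depends only on $n$.

\begin{Def}
A {\em holomorphic foliation} is a saturated involutive coherent subsheaf $\cF$ of the tangent sheaf, of rank between $1$ and $n-1$. A closed positive $(1,1)$-current $T$ is {\em foliated} for $\cF$ if $i_\xi T=0$ for all local sections $\xi$ of $\cF$.
\end{Def}

\begin{Lem}\label{tangent}
Let $u$ be a plurisubharmonic function.

(a) If $(\zeta_1,\dots,\zeta_r,w)$ are local coordinates and $i_{\partial/\partial\zeta_j}dd^cu=0$ for all $j$, then locally $u=\operatorname{Re}F(\zeta,w)+v(w)$ with $F$ holomorphic.

(b) A holomorphic vector field $\xi$ with $i_\xi dd^cu=0$ is tangent to every hypersurface on which $u\equiv-\infty$.
\end{Lem}
\begin{proof}
In (a) the hypothesis says that the distributions $\partial u/\partial\zeta_j$ are holomorphic functions. Locally they are the $\zeta$-derivatives of a holomorphic function $F/2$, and then $u-\operatorname{Re}F$ does not depend on $\zeta$.

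If (b) failed, near some point we could write $\xi=\partial/\partial\zeta$ with the hypersurface given by $\zeta=0$. Part (a) would give $v\equiv-\infty$, which is impossible.
\end{proof}

\section{Kato manifolds}\label{sectKato}

For the following construction see \cite{Ka78}, \cite{Dl84}, \cite{IOPR}. Let $B$ be a ball centred at the origin of $\C^n$. Let $\pi:B'\to B$ be a proper modification with $B'$ smooth, such that the set $S$ of points over which $\pi$ is not an isomorphism is finite. Let $\sigma:\bar B\to B'$ be a holomorphic embedding. Gluing the two boundary spheres of $A=\bar B'\setminus\sigma(B)$ by $\sigma\circ\pi$ gives a compact complex manifold $X$. Kato proved that every compact manifold containing a global spherical shell is obtained in this way.

The map $f=\pi\circ\sigma:B\to B$ has relatively compact image. It therefore has a unique fixed point, which we move to $0$ by an automorphism of $B$. By the Schwarz lemma the iterates $f^m$ tend to $0$ uniformly at a geometric rate. If $f$ is invertible at $0$, then $X$ is a modification of a Hopf manifold. As is customary for surfaces, we leave this case aside.

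\begin{Def}
We call $X$ a {\em Kato manifold} if $f$ is not invertible at $0$. Its {\em germ} is the germ of $f$ at $0$ and its {\em trace} is $\alpha=\trace df(0)$.
\end{Def}

The critical set of $\pi$ is $\pi^{-1}(S)$. Writing $Jf$ for the Jacobian determinant, we thus have an equality of hypersurface germs
\begin{equation}\label{crit}
H:=\{Jf=0\}=f^{-1}(0).
\end{equation}
A reduced equation $h$ of $H$ divides all components of $f$, so $df(0)$ has rank at most one. Hence either $0<|\alpha|<1$, or $\alpha=0$ and $df(0)^2=0$.

The critical germ of $f^m$ is $f^{-m}(0)$. So $f$ is of finite type whenever it is rigid in the sense of \cite{Fa00}, \cite{Ru13}. This covers the monomial germs of \cite{IOPR} and, by the normal forms listed in \cite[Section 3]{To08}, all Kato surfaces.

The universal cover $\tilde X$ is a chain of copies $A_i$, $i\in\Z$, of $A$, in which the outer boundary of $A_{i+1}$ is glued to the inner boundary of $A_i$. The deck transformation $g$ maps $A_i$ to $A_{i+1}$. Let $W$ be the interior of $\bigcup_{i\ge0}A_i$. Define $q:W\to B'$ as the inclusion on $A_0$ and as $\sigma\circ f^{i-1}\circ\pi$ on $A_i$ for $i\ge1$, and put $p=\pi\circ q$. These maps are holomorphic and
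$$q\circ g=\sigma\circ p,\qquad p\circ g=f\circ p.$$
The set $Z=\bigcup_{i\ge0}f^i(S)$ contains $0$ and can accumulate only at $0$. The map $p$ is an isomorphism over $B\setminus Z$, and $q$ is an isomorphism over $B'\setminus\sigma(Z)$. Objects which extend across isolated points also extend across $Z$.

In particular a plurisubharmonic function $U$ on $\tilde X$ determines plurisubharmonic functions $u_j$ on $B$ such that
\begin{equation}\label{uj}
U\circ g^{-j}=u_j\circ p\ \text{ on }W,\qquad u_j=u_{j+1}\circ f .
\end{equation}
Conversely, let $u$ be a plurisubharmonic germ at $0$ with $u\circ f=\lambda u-c$, where $\lambda>0$ and $c\in\R$. This equation extends $u$ to $B$, and then extends $u\circ p$ to a plurisubharmonic function $U$ on $\tilde X$ with $U\circ g=\lambda U-c$.

We call $u$ {\em additive} if $u\circ f=u-c$. In that case $c\ge0$, because $u$ is bounded above near $0$. If $c=0$, semicontinuity gives $u\le u(0)$, so $u$ is constant. If $c>0$, then $u=-\infty$ at $0$ and hence on every $f^{-m}(0)$.

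\begin{Prop}\label{reduction}
The map $u\mapsto dd^cU$ is a bijection from the additive germs modulo constants onto $P_{bdy}(X)$.
\end{Prop}
\begin{proof}
The current $d^cU$ is $g$-invariant, so $dd^cU$ descends to an exact current on $X$. If two germs give the same current, their difference $w$ is pluriharmonic and $w\circ f-w$ is constant. This constant vanishes, as one sees at $0$, so $w=\lim w\circ f^m=w(0)$.

Let $T\in P_{bdy}(X)$ and let $\tilde T$ be its lift. Transport $\tilde T$ to $B'\setminus\sigma(Z)$ by $q$ and extend it to a closed positive current $T'$ on $B'$. It is exact on $B'\setminus\sigma(\bar B)$. It is then exact on $B'$, since $H^2(B',B'\setminus\sigma(\bar B);\R)=0$.

Higher direct images of the structure sheaf vanish for modifications of manifolds, so $H^1(B',\cO)=0$. Therefore $T'$ has a global plurisubharmonic potential, necessarily of the form $v\circ\pi$ with $v$ plurisubharmonic on $B$. Thus $\tilde T=dd^c(v\circ p)$ on $q^{-1}(B'\setminus\sigma(Z))$, an open set which maps onto $X$.

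Since $g^*\tilde T=\tilde T$, the currents $dd^c(v\circ f)$ and $dd^cv$ agree on $B\setminus Z$, hence on $B$. So $v\circ f=v+k$ with $k$ pluriharmonic. The function
$$u=v+\sum_{m\ge0}(k-k(0))\circ f^m$$
satisfies $u\circ f=u+k(0)$ and induces $T$.
\end{proof}

\begin{Rem}\label{germfol}
If the current associated with $u$ is foliated for $\cF$, then $dd^cu$ is foliated for a foliation of the same rank on $B$.
\end{Rem}
\begin{proof}
Transport $\cF$ to $B\setminus Z$ by $p$. The ratios of its Pl\"ucker coordinates extend meromorphically across $Z$, so the foliation extends. Moreover $dd^cu$ has no mass on $Z$.
\end{proof}

We shall exploit \eqref{crit} through the following elementary fact.

\begin{Lem}\label{cover}
Let $\Phi$ be a holomorphic map from a ball $B(x,\delta)\subset\C^k$ to the unit ball of $\C^k$. Then its image contains the ball with centre $\Phi(x)$ and radius $\frac18\delta^{2k}|J\Phi(x)|^2$.
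\end{Lem}
\begin{proof}
We may assume $x=0$, $\delta=1$ and $J\Phi(0)\ne0$. Cauchy's estimates give $\|d\Phi(0)\|\le1$ and $|\Phi(z)-\Phi(0)-d\Phi(0)z|\le2|z|^2$ for $|z|\le\frac12$. The least singular value $s$ of $d\Phi(0)$ is thus at least $|J\Phi(0)|$. Rouch\'e's theorem on the sphere $|z|=s/4$ shows that the image contains $B(\Phi(0),s^2/8)$.
\end{proof}

\section{Germs of trace zero}\label{sectZero}

In this section $\alpha=0$. We denote by $\cO$ the local ring of $\C^n$ at $0$, by $\fm$ its maximal ideal and by $\ord$ the vanishing order at $0$. The letter $C$ stands for positive constants which may change from line to line.

After a linear change of coordinates, including a dilation, we may assume that $f$ is defined near the closed unit ball and satisfies there
$$|f(z)|\le|z|/2,\qquad|f^2(z)|\le|z|^2,\qquad|Jf|\ge|f|^a$$
for some $a>0$. The last inequality comes from \eqref{crit} and the Nullstellensatz. Whenever $\alpha=0$, we let $B$ denote this unit ball, which is relatively compact in the former one.

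For $0\le i<m$ we have $|f^{m-i}|\ge|f^m|^{2^{-\lfloor i/2\rfloor}}$. Hence
$$|Jf^m|\ge\prod_{j=1}^m|f^j|^a\ge|f^m|^{4a}.$$
Put $K=8a+3$. For $m\ge1$ and $B(x,\delta)\subset B$, Lemma \ref{cover} gives
\begin{equation}\label{thick}
f^m(B(x,\delta))\supset B\big(f^m(x),\ \delta^{2n}|f^m(x)|^K\big).
\end{equation}
The point is that $K$ does not depend on $m$. Notice also that for $b\in\cO\setminus\{0\}$ there is $\epsilon_b>0$ such that
\begin{equation}\label{cauchy}
\sup_{B(y,\rho)}|b|\ge\epsilon_b\,\rho^{\ord b}
\end{equation}
for small $y$ and $\rho$, because some derivative of order $\ord b$ does not vanish at $0$.

Let $d_m$ be the least order of a component of $f^m$. Then
\begin{equation}\label{izumi}
d_m\ord b\le\ord(b\circ f^m)\le(K+2n)\,d_m\ord b;
\end{equation}
compare \cite{Fa99}. The first inequality is clear. For the second, apply \eqref{thick} and \eqref{cauchy} with $\delta=|x|$, and let $x$ tend to $0$ along a generic line.

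It follows that $d_md_k\le d_{m+k}\le Cd_md_k$. By Fekete's lemma $\lambda=\lim d_m^{1/m}$ exists and
\begin{equation}\label{lambda}
C^{-1}\lambda^m\le d_m\le\lambda^m.
\end{equation}
We have $\lambda>1$ since $d_2\ge2$.

Let $\cD$ be the Banach space of formal real sums $\Delta=\sum t_YY$ of irreducible hypersurface germs at $0$ such that
$$\|\Delta\|=\sum|t_Y|\mult_0Y<\infty.$$
Thus $\|\dv b\|=\ord b$. By \eqref{izumi} and \eqref{lambda}, $\Lambda=\lambda^{-1}f^*$ is a positive operator on $\cD$ and
$$C^{-1}\|\Delta\|\le\|\Lambda^m\Delta\|\le C\|\Delta\|\qquad(\Delta\ge0,\ m\ge0).$$

\begin{Prop}\label{PF}
There are a continuous linear form $\nu$ on $\cD$, an element $\Gamma\ge0$ of $\cD$ and $\theta\in\,]0,1[$ with the following properties:
\begin{enumerate}
\item[(i)] $\nu\circ\Lambda=\nu$, and $\nu(\Delta)\ge C^{-1}\|\Delta\|$ for $\Delta\ge0$;
\item[(ii)] $\Lambda\Gamma=\Gamma$ and $\nu(\Gamma)=\|\Gamma\|=1$;
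\item[(iii)] $\|\Lambda^k\Delta-\nu(\Delta)\Gamma\|\le C\theta^k\|\Delta\|$ for all $\Delta\in\cD$ and $k\ge0$.
\end{enumerate}
\end{Prop}
\begin{proof}
Extend $\mult_0$ linearly to $\cD$. Fix a Banach limit and let $\nu(\Delta)$ be its value on the bounded sequence $\mult_0(\Lambda^m\Delta)$. Then (i) holds, and $|\Delta|=\sum|t_Y|\nu(Y)$ is a norm equivalent to $\|\Delta\|$.

Since $h$ divides the components of $f$, the germ $b\circ f$ is divisible by $h^{\ord b}$. So for a small positive multiple $H_0$ of $H$ we have
$$\Lambda\Delta\ge\nu(\Delta)H_0\quad(\Delta\ge0),\qquad \theta:=1-\nu(H_0)\in\,]0,1[.$$
Suppose $\nu(\Delta)=0$. The positive and negative parts of $\Delta$ then satisfy $\nu(\Delta^\pm)=|\Delta|/2$. Thus $\Lambda\Delta$ is the difference of the two non-negative elements $\Lambda\Delta^\pm-\frac12|\Delta|H_0$, and $|\Lambda\Delta|\le\theta|\Delta|$.

Hence $\Lambda$ is a strict contraction of the complete set $\{\Delta\ge0,\ \nu(\Delta)=1\}$. Let $\Gamma$ be its fixed point. The definition of $\nu$ gives $\|\Gamma\|=\nu(\Gamma)$. Applying the contraction estimate to $\Delta-\nu(\Delta)\Gamma$ gives (iii).
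\end{proof}

We write $\nu(b)=\nu(\dv b)$, so that $\nu(b\circ f)=\lambda\nu(b)$, and we set $\nu_0=\min_i\nu(z_i)>0$. Put
$$\ell_m=-\max_{|z|\le1/2}\log|f^m(z)|\qquad(m\ge1).$$
Then $\ell_m>1$ and $\ell_m$ increases to infinity. The Schwarz lemma gives $|f^k(z)|\le|z|^{d_k}$ on $B$, whence
\begin{equation}\label{ell}
\ell_{m+k}\ge d_k\ell_m.
\end{equation}

\begin{Prop}\label{green}
There are a negative plurisubharmonic function $G$ on $B$ with $G\circ f=\lambda G$ and an infinite set $M\subset\N$ such that, for all $k\ge0$ and $b\in\cO\setminus\{0\}$,
$$\frac{\log|b\circ f^{m-k}|}{\ell_m}\to\lambda^{-k}\nu(b)G,\qquad \frac{\log|f^{m-k}|}{\ell_m}\to\lambda^{-k}\nu_0G$$
in $L^1_{loc}(B)$ as $m\to\infty$ in $M$.
\end{Prop}
\begin{proof}
Apply \eqref{thick} with $\delta=\frac14$ at a point where the maximum defining $\ell_m$ is attained. By \eqref{cauchy}, the supremum of $\log|b\circ f^m|$ on $\frac34B$ is at least $-K\ell_m\ord b-O(1)$. For large $m$ these functions are plurisubharmonic and uniformly bounded above on $B$. Hence for every compact $E\subset B$
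\begin{equation}\label{L1}
\limsup_{m\to\infty}\ \ell_m^{-1}\big\|\log|b\circ f^m|\big\|_{L^1(E)}\le C_E\ord b ,
\end{equation}
with $C_E$ independent of $b$.

Let $b,b'\in\cO\setminus\{0\}$ and $\varphi=\nu(b')\log|b|-\nu(b)\log|b'|$. By Proposition \ref{PF}(iii), near $0$ the function $\varphi\circ f^k$ differs by a bounded function from a finite sum $\sum t_Y\log|h_Y|$. Here $h_Y$ is an equation of $Y$, and $\|\sum t_YY\|\le C\theta^k\lambda^k$ with $C$ independent of $k$. Compose with $f^{m-k}$ and use \eqref{L1}, \eqref{ell} and \eqref{lambda}. This gives $\limsup\ell_m^{-1}\|\varphi\circ f^m\|_{L^1(E)}\le C\theta^k$ for all $k$, that is,
\begin{equation}\label{ratio}
\ell_m^{-1}\big(\nu(b')\log|b\circ f^m|-\nu(b)\log|b'\circ f^m|\big)\to0\quad\text{in }L^1_{loc}(B).
\end{equation}

By \eqref{L1} we can choose $M$ so that $\ell_m^{-1}\log|z_1\circ f^m|$ converges along $M$ to a plurisubharmonic function $\nu(z_1)G\le0$. The first limit in the statement follows from \eqref{ratio}, taken at time $m-k$ with $b'=z_1\circ f^k$. The second follows by taking the maximum over $b=z_1,\dots,z_n$.

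The second limit shows that $\nu_0G\le-1$ on $\frac12B$, so $G<0$ on $B$. Finally, take $b=z_1\circ f$ and $k=0$. Since $f$ is locally biholomorphic almost everywhere, we obtain $G\circ f=\lambda G$.
\end{proof}

We also denote by $G$ the corresponding function on $\tilde X$. It is negative and satisfies $G\circ g=\lambda G$.

The set $f^m(B)$ is very thin near $0$. The next lemma shows that it nevertheless controls plurisubharmonic functions on a whole ball. This is why no growth condition appears in Theorem \ref{cone}.

\begin{Lem}\label{hull}
There is $C_0$ such that for all $m\ge1$ and all plurisubharmonic functions $v$ on $B$
$$\sup_{|y|\le e^{-C_0\ell_m}}v(y)\le\sup_Bv\circ f^m .$$
\end{Lem}
\begin{proof}
Take $x$ with $|x|=\frac12$ and $|f^m(x)|=e^{-\ell_m}$. The function $\varphi(\zeta)=\log|f^m(2\zeta x)|$ is negative and subharmonic on the unit disc, and $\varphi(\frac12)=-\ell_m$. By the Riesz representation and Harnack's inequality, its Riesz measure $\mu$ has mass at most $C\ell_m$ on $\{|w|<\frac34\}$, and
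$$\varphi(\zeta)\ge-C\ell_m+\int_{|w|<3/4}\log\big||\zeta|-|w|\big|\,d\mu(w)\qquad(|\zeta|\le\tfrac12).$$
Averaging the integral with respect to $|\zeta|$, we find $t\in[\frac14,\frac12]$ such that $\varphi\ge-C\ell_m$ on the whole circle $|\zeta|=t$.

Let $C_0$ be large and $|y|\le e^{-C_0\ell_m}$. The disc $\zeta\mapsto y+f^m(2\zeta x)$, $|\zeta|\le t$, lies in $B$ and has centre $y$. By \eqref{thick} with $\delta=\frac12$, its boundary lies in $f^m(B)$. The maximum principle on this disc gives the result.
\end{proof}

The last lemma says that, in a suitable basis, the terms of a polynomial cannot cancel each other on the image under $f^m$ of a small ball.

\begin{Lem}\label{wronski}
Let $V$ be the space of polynomials of degree less than $D$. There are a basis $Q_1,\dots,Q_r$ of $V$ and an infinite set $M'\subset M$ with the following property. For almost every $x\in\frac12B$, every $\delta\in\,]0,\frac12[$ and all sufficiently large $m\in M'$, the inequality
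$$\max_i\ |t_i|\,e^{\ell_m(\nu(Q_i)+1)G(x)}\le\sup_{B(x,\delta)}\Big|\sum_it_i\,Q_i\circ f^m\Big|$$
holds for all $(t_1,\dots,t_r)\in\C^r$.
\end{Lem}
\begin{proof}
Order the monomials by degree and then lexicographically. Call the least monomial occurring in a germ its initial monomial. Given $k\ge1$, Gaussian elimination provides a basis $Q_1,\dots,Q_r$ of $V$ such that the germs $b_i=Q_i\circ f^k$ have distinct initial monomials $z^{\beta_i}$.

Polynomials of degree less than $r$ interpolate arbitrary values at $r$ distinct points. So there are multi-indices $\gamma_1,\dots,\gamma_r$ of length less than $r$ with $\det(\beta_i^{\gamma_j})\ne0$. Put
$$\vartheta^\gamma=\prod_l\Big(z_l\frac{\partial}{\partial z_l}\Big)^{\gamma_l},\qquad R=\det(\vartheta^{\gamma_j}b_i),\qquad s=\sum_i\nu(Q_i).$$
Since $\vartheta^\gamma z^\beta=\beta^\gamma z^\beta$, the initial monomial of $R$ is $z^{\beta_1+\dots+\beta_r}$. In particular $\ord R=\sum\ord b_i$. All these data depend on $k$, but $s\le CrD$.

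{\em Claim}: $\lambda^{-k}\nu(R)-s\to0$ as $k\to\infty$.

Write $\Gamma=\sum a_YY$ and $\Delta_k=\lambda^{-k}\dv R$. Proposition \ref{PF} gives
$$\|\lambda^{-k}\dv b_i-\nu(Q_i)\Gamma\|\le CD\theta^k.$$
Therefore $\|\Delta_k\|=s+o(1)$. A derivation lowers the vanishing order along a hypersurface $Y$ by at most one, so $\ord_YR\ge\sum_i\ord_Yb_i-r^2$. Hence the coefficient of $Y$ in $\Delta_k$ is at least $sa_Y-o(1)$. As $\Delta_k\ge0$, dominated convergence yields $\|(s\Gamma-\Delta_k)^+\|\to0$. Consequently
$$\|\Delta_k-s\Gamma\|=\|\Delta_k\|-s+2\|(s\Gamma-\Delta_k)^+\|\to0.$$
Applying $\nu$ proves the claim.

We now fix $k$ so large that
$$\eta:=\lambda^{-k}\nu(R)-s+r^2K\nu_0\lambda^{-k}<\tfrac12.$$
Choose $M'\subset M$ along which the limits of Proposition \ref{green}, for this $k$ and $b=R$, hold almost everywhere. Let $x\in\frac12B$ be a point where they hold and where $G(x)$ is finite. Shrinking $\delta$ only strengthens the assertion. By semicontinuity we may thus assume that $G_\delta:=\max_{\bar B(x,\delta)}G$ satisfies $s(G_\delta-G(x))<\frac14|G(x)|$.

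Put $y=f^{m-k}(x)$, $\rho=\delta^{2n}|y|^K$ and $\|Q\|_m=\sup_{B(x,\delta)}|Q\circ f^m|$. By \eqref{thick} we have $|Q\circ f^k|\le\|Q\|_m$ on $B(y,\rho)$. Cauchy's estimates then give
$$|\vartheta^{\gamma_j}(Q\circ f^k)(y)|\le C\rho^{-r}\|Q\|_m\qquad(Q\in V).$$
For $Q=\sum t_iQ_i\neq0$, Cramer's rule yields
$$|t_i|\,|R(y)|\le C\rho^{-r^2}\|Q\|_m\prod_{l\ne i}\|Q_l\|_m .$$
Along $M'$ we have
$$\frac{\log|R(y)|}{\ell_m}\to\lambda^{-k}\nu(R)G(x),\qquad\frac{\log\rho}{\ell_m}\to K\nu_0\lambda^{-k}G(x).$$
Moreover $\limsup\ell_m^{-1}\log\|Q_l\|_m\le\nu(Q_l)G_\delta$ by Hartogs' lemma. Hence, uniformly in $Q$,
$$\frac1{\ell_m}\log\frac{|t_i|}{\|Q\|_m}\le(\nu(Q_i)+\eta)|G(x)|+s(G_\delta-G(x))+o(1).$$
For large $m$ the right hand side is less than $(\nu(Q_i)+1)|G(x)|$.
\end{proof}

\section{The main results}

We begin with the manifolds which generalise Enoki surfaces.

\begin{Th}\label{enoki}
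Let $X$ be a Kato manifold of trace $\alpha\ne0$.

(a) There is a reduced equation $z$ of $H$ with $z\circ f=\alpha z$. The additive germs are the functions $\kappa\log|z|+\text{const.}$ with $\kappa\ge0$.

(b) The cone $P_{bdy}(X)$ is generated by the current of integration on a divisor. This current is foliated for a foliation of codimension one, and $f$ is of finite type.
\end{Th}
\begin{proof}
Write $f=h\tilde f$. Then $\alpha=dh(0)(\tilde f(0))$. So $dh(0)\ne0$ and $h\circ f=\alpha h\,\epsilon$ for a unit $\epsilon$ with $\epsilon(0)=1$. The convergent product $z=h\prod_{j\ge0}\epsilon\circ f^j$ satisfies $z\circ f=\alpha z$. In coordinates $(z,w)\in\C\times\C^{n-1}$ we get
$$f(z,w)=(\alpha z,zF(z,w)),\qquad f^j(z,w)=(\alpha^jz,\Phi_j(z,w)).$$

Let $u\circ f=u-c$. Rescale first $w$ and then $z$, and subtract a constant from $u$. We may then assume that on $P=\{|z|<1,\ |w|<1\}$
$$u\le0,\qquad|F|\le1,\qquad\|\partial F/\partial w\|\le1,\qquad|Jf|\ge C^{-1}|z|^a$$
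for some $a>0$, the last inequality coming from \eqref{crit}. For $j\ge1$ it follows that
$$|\Phi_j(z,w)|\le|z|,\qquad|\Phi_j(z,w)-\Phi_j(z,w')|\le2|z|^j.$$
For $|\zeta|=\frac12$ the Jacobian of $\Phi_j(\zeta,\cdot)$ has modulus at least $e^{-Cj^2}$. By Lemma \ref{cover} the image of this map contains the ball with centre $\Phi_j(\zeta,0)$ and radius $e^{-C_1j^2}$, for some constant $C_1\ge1$.

{\em Claim}: if $L$ is large enough, then $u(z,w)\le-kc$ for all $k\ge1$ and all $(z,w)\in P$ with $|z|\le e^{-Lk}$.

Put $z'=\alpha^{-k}z$, so that $|z'|<\frac12$, and write $f^k(z',0)=(z,w')$. The vector
$$v=\Phi_k(z,w)-\Phi_{2k}(z',0)=\Phi_k(z,w)-\Phi_k(z,w')$$
satisfies $|v|\le2e^{-Lk^2}<e^{-4C_1k^2}$. Consider the disc
$$\zeta\mapsto(\alpha^{2k}\zeta,\ \Phi_{2k}(\zeta,0)+v),\qquad|\zeta|\le\tfrac12.$$
It lies in $P$ and passes through $f^k(z,w)$ at $\zeta=z'$. Its boundary lies in $f^{2k}(P)$, where $u\le-2kc$. Hence $u(z,w)-kc=u(f^k(z,w))\le-2kc$, as claimed.

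The claim shows that the generic Lelong number $\kappa$ of $u$ along $H$ is at least $c/L$. Now $u-\kappa\log|z|$ is again an additive germ, and its generic Lelong number along $H$ is zero. By what we have just proved its automorphy constant vanishes, so it is constant. This proves (a).

The function $z\circ p$ extends to a holomorphic function $\tilde z$ on $\tilde X$ with $\tilde z\circ g=\alpha\tilde z$. Its divisor descends to $X$ and generates $P_{bdy}(X)$ by Proposition \ref{reduction}. This divisor is invariant under the foliation $\ker d\tilde z$, which descends too. Finally $f^{-m}(0)=H$ for all $m\ge1$.
\end{proof}

\begin{Th}\label{zero}
Let $X$ be a Kato manifold of trace zero, and let $\lambda$ and $G$ be as in Section \ref{sectZero}.

(a) The map $\chi\mapsto\chi\circ G$ is a bijection from the convex non-decreasing functions on $]-\infty,0[$, extended to $-\infty$ by their limit, onto the plurisubharmonic functions on $\tilde X$. Every plurisubharmonic $G'$ with $G'\circ g=\lambda G'$ is a multiple of $G$.

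(b) The elements of $P_{bdy}(X)$ are the currents
$$T=dd^c\Big(-\frac{c}{\log\lambda}\log(-G)-\psi(\log(-G))\Big),$$
where $c\ge0$, $\psi$ is continuous and $\log\lambda$-periodic, and
$$\mu_T:=\frac{c}{\log\lambda}+\psi'-\psi''\ge0$$
as a distribution. The map $T\mapsto\mu_T$ is a linear bijection from $P_{bdy}(X)$ onto the cone of finite positive measures on $\R/(\log\lambda)\Z$.
\end{Th}
\begin{proof}
Let $U$ be plurisubharmonic on $\tilde X$, let $u_j$ be as in \eqref{uj} and put $u=u_0$. Set $r_m=e^{-\ell_m/2}$ and $B_m=B(0,r_m)$, so that $f^m(\frac12B)\subset\bar B(0,r_m^2)$.

Fix $j$ with $d_j\ge2C_0$. For $m>j$ we have $\ell_m/2\ge C_0\ell_{m-j}$ by \eqref{ell}, and Lemma \ref{hull} gives
$$\sup_{B_m}u_m\le\sup_Bu_m\circ f^{m-j}=\sup_Bu_j<\infty.$$
Subtracting a constant from $U$, we assume that $u_m\le0$ on $B_m$ for all large $m$.

Let $\Omega$ be the set of points of $\frac12B$ at which $u$ and $G$ are finite and at which the conclusion of Lemma \ref{wronski} holds for every $D$. It has full measure in $\frac12B$.

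{\em Claim}: for $x_0,x_1,x_2\in\Omega$ and $\tau\in[0,1]$,
\begin{equation}\label{three}
\begin{split}
&G(x_0)\le\tau G(x_1)+(1-\tau)G(x_2)\\
&\qquad\Longrightarrow\quad u(x_0)\le\tau u(x_1)+(1-\tau)u(x_2).
\end{split}
\end{equation}

Fix $N\ge1$ and $\delta>0$ such that $B(x_j,3\delta)\subset\frac12B$ for $j=1,2$, and put $s_j=\sup_{B(x_j,3\delta)}u$. Apply \eqref{OT} on $B_m$ to the function $N\ell_mu_m$ at the point $f^m(x_0)$. We obtain holomorphic functions $F_m$ with
$$|F_m(f^m(x_0))|=e^{N\ell_mu(x_0)},\qquad\int_{B_m}|F_m|^2e^{-2N\ell_mu_m}\le C_n.$$

For $x\in B(x_j,2\delta)$ we have $u_m\le s_j$ on the ball on the right hand side of \eqref{thick}. The mean value inequality on that ball gives
$$\log|F_m(f^m(x))|\le N\ell_ms_j-nK\log|f^m(x)|+C_\delta.$$
The left hand side is subharmonic in $x$, and $\ell_m^{-1}\log|f^m|$ is bounded in $L^1(\frac12B)$ for $m\in M$. Averaging over balls of radius $\delta$ we get
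\begin{equation}\label{Fm}
\sup_{B(x_j,\delta)}\log|F_m\circ f^m|\le\ell_m(Ns_j+C'_\delta),\qquad j=1,2,
\end{equation}
where $C'_\delta>0$ depends neither on $m\in M$ nor on $N$.

The mean value inequality also gives $|F_m|\le Cr_m^{-n}$ on $\frac12B_m$. Hence on $\bar B(0,r_m^2)$ the function $F_m$ differs from its Taylor polynomial of degree less than $D$ by $O(r_m^{D-n})$. Choose $D$, independently of $m$, such that
$$(D-n)/2>N\max_{j=0,1,2}|u(x_j)|.$$
The error is then negligible with respect to $|F_m(f^m(x_0))|$ and to $e^{N\ell_ms_j}$.

Write the Taylor polynomial as $\sum t_iQ_i$ in the basis of Lemma \ref{wronski}, and let $m\in M'$ be large. Choose $i=i(m)$ for which $|t_iQ_i(f^m(x_0))|$ is largest. This term is at least $\frac1{2r}e^{N\ell_mu(x_0)}$. Hartogs' lemma at the point $x_0$ therefore gives
$$Nu(x_0)\le\ell_m^{-1}\log|t_i|+\nu(Q_i)G(x_0)+o(1).$$
On the other hand Lemma \ref{wronski} and \eqref{Fm} give, for $j=1,2$,
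$$\ell_m^{-1}\log|t_i|+\nu(Q_i)G(x_j)\le Ns_j+C'_\delta+|G(x_j)|+o(1).$$
Since $\nu(Q_i)\ge0$, the hypothesis of \eqref{three} implies
$$Nu(x_0)\le N(\tau s_1+(1-\tau)s_2)+C'_\delta+|G(x_1)|+|G(x_2)|.$$
Divide by $N$, let $N\to\infty$, and then let $\delta\to0$. As $s_j\to u(x_j)$, the claim follows.

The open sets $g^{-j}(p^{-1}(\frac12B))$ increase to $\tilde X$. Applying the claim to each $U\circ g^{-j}$, we find a set $\tilde\Omega\subset\tilde X$ of full measure on which $U$ and $G$ are finite and satisfy \eqref{three}. So $U=\chi\circ G$ on $\tilde\Omega$, where $\chi$ is a convex non-decreasing function on the set $G(\tilde\Omega)$.

Every interval $]t_1,t_2[$ with $t_1<t_2<0$ has a preimage under $G$ of positive measure. Otherwise $\min(\max(G,t_1),t_2)$ would be a function in $W^{1,1}_{loc}(\tilde X)$ taking only two values almost everywhere. It would be constant, which contradicts $G\circ g=\lambda G$.

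Therefore $G(\tilde\Omega)$ is dense in $]-\infty,0[$, and $\chi$ extends to a convex non-decreasing function on this interval. The plurisubharmonic functions $U$ and $\chi\circ G$ agree almost everywhere, hence everywhere. The same density shows that $\chi$ is unique. Conversely $\chi\circ G$ is plurisubharmonic for every such $\chi$.

If $U\circ g=\lambda U$, then $\chi(\lambda t)=\lambda\chi(t)$, and so $\chi(t)\to0$ as $t\to0$. The quotient $\chi(t)/t$ is then monotone and invariant under $t\mapsto\lambda t$, hence constant. This proves (a).

By (a) and Proposition \ref{reduction}, $P_{bdy}(X)$ is identified with the cone of convex functions $\chi$, modulo constants, such that $\chi(\lambda t)=\chi(t)-c$ for some $c\ge0$. Such functions are automatically non-decreasing. With $s=\log(-t)$, the functional equation means that
$$\chi(t)=-\frac{cs}{\log\lambda}-\psi(s)$$
with $\psi$ periodic of period $\log\lambda$. Then
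$$t^2\chi''(t)=\frac{c}{\log\lambda}+\psi'(s)-\psi''(s).$$
Given a finite positive measure $\mu$ on the circle, the equation $\mu_T=\mu$ forces $c$ to be the mass of $\mu$. By Fourier series it has a periodic distribution solution $\psi$, unique up to a constant. The corresponding $\chi$ satisfies $\chi''\ge0$, so it is a convex function and $\psi$ is continuous.
\end{proof}

For $n=2$ the last two theorems give back the cones found in \cite{To08}. The intermediate and the Inoue--Hirzebruch surfaces are both covered by Theorem \ref{zero}. We now turn to foliations.

\begin{Th}\label{codimone}
Let $X$ be a Kato manifold of trace zero.

(a) If $f$ is of finite type, $\partial G$ is a closed meromorphic $1$-form on $\tilde X$. Its kernel descends to a foliation on $X$, for which all elements of $P_{bdy}(X)$ are foliated.

(b) If some non-zero $T\in P_{bdy}(X)$ is foliated for a foliation of codimension one, then $f$ is of finite type.
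\end{Th}
\begin{proof}
The functions $\chi$ arising in Theorem \ref{zero}(b) satisfy $\chi(t)=o(|t|)$ at $-\infty$. So for every negative plurisubharmonic function $v$ the Lelong numbers of $\chi\circ v$ vanish, and $dd^c(\chi\circ v)$ has no mass on hypersurfaces.

(a) By Proposition \ref{PF}(iii) applied to $H$, only components of the germs $f^{-m}(0)$ occur in $\Gamma=\sum a_YY$. The sum is therefore finite. Put $G_1=\sum a_Y\log|h_Y|$, where $h_Y$ is an equation of $Y$. Since $f^*\Gamma=\lambda\Gamma$, we have $G_1\circ f=\lambda G_1+k$ with $k$ pluriharmonic near $0$. Then
$$G_2=G_1+\sum_{m\ge0}\lambda^{-m-1}k\circ f^m$$
satisfies $G_2\circ f=\lambda G_2$. By Theorem \ref{zero}(a) it is a positive multiple of $G$.

Thus $\partial G$ is closed and meromorphic on $\tilde X$, and $g^*\partial G=\lambda\,\partial G$. Let $\xi$ be a local vector field in its kernel. Away from the poles $\chi\circ G$ is constant along the flow of $\xi$, so $i_\xi dd^c(\chi\circ G)=0$ there. This equation holds everywhere, since the current has no mass on the polar divisor.

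(b) Let $u=\chi\circ G$ be the additive germ of $T$, and suppose that $f$ is not of finite type. Then $u=-\infty$ on an infinite sequence of distinct irreducible hypersurface germs $Y_i$. By Remark \ref{germfol}, $dd^cu$ is foliated for a foliation defined near $0$ by a $1$-form $\omega$ whose zero set has codimension at least two.

Almost every $2$-plane $\Pi$ through $0$ has the following properties: $G|_\Pi\not\equiv-\infty$, $\omega|_\Pi\ne0$, and the germ of $\Pi$ meets the zero set of $\omega$ and each $Y_i\cap Y_j$, $i\ne j$, at most at $0$. Fix such a plane. By Lemma \ref{tangent}(a), $dd^c(u|_\Pi)$ is foliated for the foliation defined by $\omega|_\Pi$. By Lemma \ref{tangent}(b) the curves $Y_i\cap\Pi$ are invariant, so this foliation has infinitely many separatrices at $0$.

By Seidenberg's reduction theorem \cite{Se68}, a germ of plane foliation with infinitely many separatrices is dicritical. That is, there is a finite composition of point blow-ups $\varpi:\Pi'\to\Pi$ over $0$ with an exceptional curve which is not invariant under the lifted foliation. The current $dd^c(u\circ\varpi)$ is foliated off the exceptional divisor and has no mass on it, so it is foliated everywhere. Since $u\circ\varpi=-\infty$ on the exceptional divisor, this contradicts Lemma \ref{tangent}(b).
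\end{proof}

It remains to construct the threefold. Take coordinates $(x,y,s)$ on $\C^3$ and perform three blow-ups.
\begin{enumerate}
\item Blow up the origin, and use the chart $x=x_1y$, $s=s_1y$.
\item Blow up the line $\{x_1=y=0\}$ of the exceptional plane, and use the chart $x_1=x_2y$.
\item Blow up the smooth compact curve $\{x_2=y=0\}$, along which the new exceptional divisor meets the strict transform of $\{x=0\}$, and use the chart $y=x_2y_2$.
\end{enumerate}
In the last chart the resulting modification is
$$\pi(x_2,y_2,s_1)=(x_2^3y_2^2,\ x_2y_2,\ x_2y_2s_1).$$
Embed a small ball in this chart by $\sigma(x,y,s)=(x+s,y,s)$. We obtain a Kato threefold $X$ of trace zero, with germ
\begin{equation}\label{example}
f(x,y,s)=\big((x+s)^3y^2,\ (x+s)y,\ (x+s)ys\big).
\end{equation}

\begin{Th}\label{threefold}
(a) For the germ \eqref{example}, no non-zero germ of holomorphic vector field is tangent to all the hypersurfaces $f^{-m}(0)$.

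(b) No non-zero element of $P_{bdy}(X)$ is foliated for a holomorphic foliation of $X$.
\end{Th}
\begin{proof}
Part (b) follows from (a), Remark \ref{germfol} and Lemma \ref{tangent}(b), because a non-constant additive germ equals $-\infty$ on every $f^{-m}(0)$.

Here $h=(x+s)y$. Define $e_1=x$ and $e_{m+1}=(e_m\circ f)/h$. Then $e_2=(x+s)^2y$. By induction the $e_m$ are holomorphic, and their orders $N_m$ satisfy $N_2=3$ and $N_{m+1}\ge2N_m-2$. So $N_m$ increases to infinity. Since
$$(s+e_m)\circ f=h\cdot(s+e_{m+1}),$$
the smooth surface $\{s+e_m=0\}$ is contained in $f^{-m}(0)$.

On the plane $\Sigma=\{s=0\}$ the map $f$ is $(x,y)\mapsto(x^3y^2,xy)$ and $h=xy$. Hence $e_m|_\Sigma=x^{p_m}y^{q_m}$, where
$$(p_{m+1},q_{m+1})=(3p_m+q_m-1,\ 2p_m+q_m-1).$$
The first three pairs $(1,0)$, $(2,1)$, $(6,4)$ are affinely independent. The recursion is an invertible affine map, so any three consecutive pairs are affinely independent.

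Suppose that $\xi\ne0$ satisfies $\xi(s+e_m)=k_m(s+e_m)$ with $k_m\in\cO$ for all $m$. As $s$ is prime to $s+e_m$, we may divide $\xi$ by a power of $s$ and assume that it does not vanish identically along $\Sigma$. We have
$$\xi(s)-k_ms=k_me_m-\xi(e_m)\in\fm^{N_m-1}.$$
Letting $m\to\infty$ shows that $\xi(s)$ vanishes on $\Sigma$. So $\xi(s)=as$ with $a\in\cO$, and $a-k_m\in\fm^{N_m-2}$ for $m\ge2$.

Thus $\xi$ restricts to a non-zero vector field $\xi_0$ on $\Sigma$, and
$$\xi_0(x^{p_m}y^{q_m})=k_m|_\Sigma\,x^{p_m}y^{q_m}.$$
The cases $m=1,2$ show that $\xi_0=b\,x\,\partial/\partial x+b'y\,\partial/\partial y$ with $b,b'$ holomorphic. Then $k_m|_\Sigma=p_mb+q_mb'$. Hence $a|_\Sigma-p_mb-q_mb'$ vanishes to order at least $N_m-2$. Using this for $m$, $m+1$ and $m+2$, we see that $b$ and $b'$ vanish to order at least $N_m-2$. As $m$ is arbitrary, $\xi_0=0$, a contradiction.
\end{proof}

Theorem \ref{cone} is contained in Theorems \ref{enoki} and \ref{zero}. The first part of Theorem \ref{foliated} follows from Theorems \ref{enoki} and \ref{codimone}, and its second part is Theorem \ref{threefold}.

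\end{document}
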